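\documentclass{article}
\usepackage{amsmath,amssymb,color,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\definecolor{shadecolor}{rgb}{0.94,0.94,0.87}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\D{\mathbf D}
\def\bs{\mathbf s}
\def\1{\mathbf 1}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\Id{\mathrm{Id}}
\def\Ai{\mathrm{Ai}}
\DeclareMathOperator{\Tr}{Tr}
\def\QED{ {\bf Q.E.D.}\par\vskip 4pt}

\begin{document}

\title{\bf The noncommutative Hastings--McLeod solutions\\ from a resolvent identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertola and Cafasso constructed pole-free solutions of the noncommutative Painlev\'e II equation and used them to compute the Fredholm determinant of a matrix Airy kernel. We give a short, self-contained proof of their theorem. If $H$ is the matrix Airy Hankel operator, the whole kernel of $H(\Id-H^2)^{-1}$ satisfies a Painlev\'e II equation, as one sees by differentiating its defining relation twice. The value of this kernel at the origin is the required solution. The proof uses no Lax pair, isomonodromic tau function, first integral or steepest descent analysis, and it gives a smaller error term at $+\infty$.
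\end{abstract}

\tableofcontents

\section{Introduction and results}

Our purpose is to give an elementary proof of the main theorem of Bertola and Cafasso \cite[Thm.~5.3]{BC}, together with the existence and uniqueness statements that accompany it \cite[Thm.~5.1, Prop.~5.1]{BC}. Fix a complex $r\times r$ matrix $C=[c_{jk}]$. For $\vec s=(s_1,\dots,s_r)$ let $H$ be the operator on $L^2(\R_+,\C^r)$ with kernel
\begin{equation}\label{defH}
H(x,y)=a(x+y),\qquad a(x):=\big[c_{jk}\Ai(x+s_j+s_k)\big]_{j,k},
\end{equation}
which is called $\mathcal Ai_{\vec s}$ in \cite{BC}, and put $\tau(\vec s):=\det(\Id-H^2)$. For $r=1$ and $C=1$, Tracy and Widom \cite{TW} expressed $\tau$ through the Hastings--McLeod solution \cite{HM} of Painlev\'e II. For general $r$ the relevant equation is the noncommutative one of Retakh and Rubtsov \cite{RR},
\begin{equation}\label{PII}
\D^2\beta=4\bs\beta+4\beta\bs+8\beta^3,\qquad
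\bs:=\mathrm{diag}(s_1,\dots,s_r),\qquad \D:=\sum_{j=1}^r\frac{\partial}{\partial s_j}.
\end{equation}

The theorem, stated in full as Thm.~\ref{main}, concerns a matrix $\beta_1(\vec s)$ defined by a Riemann--Hilbert problem of size $2r$. It says that $\beta_1$ is the unique solution of \eqref{PII} with prescribed Airy asymptotics at $+\infty$, and that $\tau$ is given by a Tracy--Widom formula in terms of $\Tr\beta_1^2$. Moreover $\beta_1$ has no real poles when the singular values of $C$ are at most $1$, and for Hermitian $C$ this condition is also necessary.

The proof in \cite{BC} passes to Fourier variables, applies the theory of integrable operators \cite{IIKS}, and identifies $\tau$ with an isomonodromic tau function. It then obtains \eqref{PII} from a Lax pair and the asymptotics by steepest descent. Tarricone \cite{Tar} extended this approach to the Painlev\'e II hierarchy, and the asymptotic studies \cite{DXZ,LYZ} build on it. There is also the operator method of \cite{TW}, adapted to matrix kernels of a different kind in \cite{TWp} and to general scalar Hankel kernels in \cite{Kr,Bo}. It produces a coupled system for several auxiliary functions, which then have to be eliminated, in \cite{TW} with the help of first integrals.

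We use a single unknown, the kernel of
\begin{equation}\label{defR}
R:=H(\Id-H^2)^{-1}.
\end{equation}
With a prime standing for $\frac12\D$, we show in Thm.~\ref{key} that
\begin{equation}\label{introkey}
R''(x,y)=(x+\bs)R(x,y)+R(x,y)(y+\bs)+2R(x,0)R(0,0)R(0,y).
\end{equation}
At $x=y=0$ this is \eqref{PII} for $R(0,0)$. One intermediate step of the computation gives the determinant formula (Section \ref{sectau}), and the relation $R=H+HRH$ gives the asymptotics. The Riemann--Hilbert problem is treated only because it is the definition of $\beta_1$. Section \ref{secRH} checks that $\beta_1=R(0,0)$, and a reader who takes this as the definition may skip that section.

Several of the ideas are old. Applying a linear differential operator to a Marchenko equation with Airy kernel, and then inverting, is the method by which Ablowitz and Segur \cite{AS} solved the scalar equation; see also \cite{HM}. Identity \eqref{introkey} should be viewed as a two-variable matrix version of their equation for the Marchenko kernel. The product rule \eqref{poppe} is P\"oppe's \cite{Po}; it has been applied to noncommutative evolution equations in \cite{DMS,BM}. The commutator with multiplication by $x$ comes from \cite{TW}. For scalar kernels, Prop.~\ref{logtau} and a direct passage from the resolvent to a Riemann--Hilbert problem are in \cite{Kr,Bo}. The tensor product argument in Lemma \ref{norm} is that of \cite{BC}. Our contribution is the short derivation of \eqref{introkey} and the resulting proof of the whole theorem.

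No result of \cite{BC} is assumed. Its general resolvent formul\ae\ and its Painlev\'e XXXIV system are not needed here and are not discussed.

\section{The matrix Airy operator on a half-line and its resolvent}

We write $|\cdot|$ for the Hilbert--Schmidt norm of a matrix and $\|\cdot\|$ for operator norms, so $\|C\|$ is the largest singular value of $C$. We shall use the following standard facts \cite[Chs.~3, 5]{Si}. If $K$ is a holomorphic family of trace-class operators, then $\det(\Id-K)$ is holomorphic and vanishes exactly where $\Id-K$ is not invertible. The product $\det(\Id-K)\,(\Id-K)^{-1}$ extends holomorphically across these zeros, and away from them
\begin{equation}\label{jacobi}
\partial\ln\det(\Id-K)=-\Tr\big((\Id-K)^{-1}\partial K\big).
\end{equation}

Call a matrix kernel $K(x,y;\vec s)$, $x,y\ge0$, \emph{admissible} if it is continuous, holomorphic in $\vec s$, and $\mathcal O(\e^{-x-y})$ locally uniformly in $\vec s$. We identify kernels with the operators they define. Admissibility is preserved by composition and, by Cauchy's estimates, by the derivative
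\[
K':=\tfrac12\D K .
\]
Together with the exponential decay, this justifies the differentiations under the integral sign and the changes of order of integration in this section.

By the decay of the Airy function, $H$ is admissible on all of $\C^r$. Hence $H$ is Hilbert--Schmidt, $H^2$ is trace class, and $\tau$ is entire. Where $\tau\neq0$ put
\[
G:=(\Id-H^2)^{-1},\qquad R=HG=GH,\qquad\text{so that}\qquad G=\Id+HR .
\]
Since $R=H+HRH$, the operator $R$ has the kernel
\begin{equation}\label{kerR}
R(x,y)=a(x+y)+\int_0^\infty a(x+z)\,\big(R\,a(\cdot+y)\big)(z)\,\d z .
\end{equation}
The function $a(\cdot+y)$ depends continuously on $y$ in $L^2$ and has norm $\mathcal O(\e^{-y})$. So \eqref{kerR} is admissible on $\{\tau\ne0\}$, by the Cauchy--Schwarz inequality. We define
\begin{equation}\label{defbeta}
\beta(\vec s):=R(0,0).
\end{equation}
As $\tau G$ is entire, so is $\tau\beta$. Thus $\beta$ is meromorphic on $\C^r$.

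Let $X$ be multiplication by the diagonal matrix $x+\bs$, and introduce a second product of kernels:
\begin{gather*}
(XK)(x,y)=(x+\bs)K(x,y),\qquad (KX)(x,y)=K(x,y)(y+\bs),\\
(K\star L)(x,y):=K(x,0)L(0,y).
\end{gather*}
The product $\star$ is associative, and it is compatible with composition:
\[
N(K\star L)=(NK)\star L,\qquad (K\star L)N=K\star(LN).
\]

\begin{lemma}\label{rules}
The following identities hold, the last one where $\tau\ne0$:
\begin{gather}
H''=XH+HX,\label{airy}\\
(H^2)'=-H\star H,\qquad (HH')'=-H\star H',\label{poppe}\\
(HR)'=-R\star R.\label{HR}
\end{gather}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{rules}.}
Since $\frac12\D(s_j+s_k)=1$, the prime acts on $a(x)$ as $\d/\d x$. Entry by entry, \eqref{airy} is therefore the Airy equation at the point $(x+s_j)+(y+s_k)$. For the same reason, if $b=a$ or $b=a'$,
\[
\Big(\int_0^\infty a(x+z)b(z+y)\,\d z\Big)'
=\int_0^\infty\partial_z\big[a(x+z)b(z+y)\big]\d z=-a(x)b(y),
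\]
which is \eqref{poppe}. Finally,
\[
(HR)'=G'=G\,(H^2)'\,G=-(GH)\star(HG)=-R\star R .
\]
\QED

\begin{shaded}
\begin{theorem}\label{key}
Wherever $\tau\neq0$,
\begin{equation}\label{opPII}
R''=XR+RX+2\,R\star R\star R .
\end{equation}
In particular $\beta=R(0,0)$ solves the noncommutative Painlev\'e II equation \eqref{PII}.
\end{theorem}
\end{shaded}

\noindent{\bf Proof of Thm. \ref{key}.}
Start from $(\Id-H^2)R=H$. Differentiating twice gives the first line below, and taking the anticommutator with $X$ gives the second:
\begin{align*}
(\Id-H^2)R''&=H''+2(H^2)'R'+(H^2)''R,\\
(\Id-H^2)(XR+RX)&=XH+HX+[X,H^2]R .
\end{align*}
By \eqref{airy} we have $[X,H^2]=H''H-HH''$, and hence
\[
(H^2)''-[X,H^2]=2H'H'+2HH''=2(HH')' .
\]
Subtract the two lines and use \eqref{airy}, \eqref{poppe} and \eqref{HR} in turn:
\begin{align*}
(\Id-H^2)(R''-XR-RX)&=2(H^2)'R'+2(HH')'R\\
&=-2\,H\star(HR'+H'R)\;=\;2\,H\star R\star R .
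\end{align*}
Applying $G$ on the left gives \eqref{opPII}. Both sides are continuous kernels, and at $x=y=0$ the identity reads $\beta''=\bs\beta+\beta\bs+2\beta^3$. This is \eqref{PII}, because $\D^2\beta=4\beta''$.
\QED

\section{The Riemann--Hilbert problem and its relation to the resolvent}\label{secRH}

Let $\gamma_+$ be a smooth simple curve in the open upper half-plane, straight outside a disc, running from $\infty\,\e^{5i\pi/6}$ to $\infty\,\e^{i\pi/6}$. Let $\gamma_-$ be its image, with orientation, under $\lambda\mapsto-\lambda$. The $+$ side of a contour is on its left. The Airy integral gives
\begin{equation}\label{symbol}
a(x)=\int_{\gamma_+}\rho(\mu)\,\e^{ix\mu}\,\frac{\d\mu}{2\pi},\qquad
\rho(\mu):=\Big[c_{jk}\,\e^{i\mu^3/3+i(s_j+s_k)\mu}\Big]_{j,k}.
\end{equation}
The following is Problem 3.1 of \cite{BC} for the Airy symbol; in the notation used there, $\rho=-2i\pi\mathbf r$.

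\begin{shaded}
\begin{problem}\label{RHP}
Find a $2r\times2r$ matrix $\Xi(\lambda)$, analytic off $\gamma_+\cup\gamma_-$ and continuous up to each side of these curves, such that
\begin{gather*}
\Xi_+(\lambda)=\Xi_-(\lambda)
\begin{bmatrix}\1_r&\rho(\lambda)\chi_{\gamma_+}\\ \rho(-\lambda)\chi_{\gamma_-}&\1_r\end{bmatrix},
\qquad\lambda\in\gamma_+\cup\gamma_-,\\
\Xi(\lambda)\sim\1_{2r}+\Xi_1\lambda^{-1}+\Xi_2\lambda^{-2}+\cdots,\qquad\lambda\to\infty .
\end{gather*}
\end{problem}
\end{shaded}

There is at most one solution. Indeed the jump has determinant $1$, so Liouville's theorem gives $\det\Xi\equiv1$, and then shows that the ratio of two solutions is $\1_{2r}$. With $\Xi_{12}$ the upper right $r\times r$ block, set
\begin{equation}\label{defbeta1}
\beta_1(\vec s):=-i\lim_{\lambda\to\infty}\lambda\,\Xi_{12}(\lambda).
\end{equation}

\begin{prop}\label{dictionary}
For $\vec s\in\C^r$, Problem \ref{RHP} is solvable if and only if $\tau(\vec s)\ne0$. In that case $\beta_1=\beta$.
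\end{prop}

\noindent{\bf Proof of Prop. \ref{dictionary}.}
Split $\Xi=[A,B]$ and $\1_{2r}=[e_1,e_2]$ into block columns of size $2r\times r$. The column $B$ jumps only on $\gamma_+$, by $A(\lambda)\rho(\lambda)$, and $A$ jumps only on $\gamma_-$, by $B(\lambda)\rho(-\lambda)$. Put $\varphi(\lambda):=A(\lambda)$ and $\psi(\lambda):=B(-\lambda)$. The Sokhotski--Plemelj formula and Liouville's theorem give, for $\lambda\notin\gamma_-$,
\begin{equation}\label{cauchy}
\varphi(\lambda)=e_1+\int_{\gamma_+}\frac{\psi(\mu)\rho(\mu)}{\mu+\lambda}\frac{\d\mu}{2i\pi},\qquad
\psi(\lambda)=e_2+\int_{\gamma_+}\frac{\varphi(\mu)\rho(\mu)}{\mu+\lambda}\frac{\d\mu}{2i\pi}.
\end{equation}
Conversely, let $\varphi,\psi$ be bounded continuous functions on $\gamma_+$ that satisfy \eqref{cauchy} there. Extending them by \eqref{cauchy} produces a solution of Problem \ref{RHP}.\footnote{The extensions are bounded and analytic in the upper half-plane. So the densities $\varphi\rho$ and $\psi\rho$ are analytic there, and decay faster than any power in sectors around the ends of $\gamma_+$. The jumps follow from the Sokhotski--Plemelj formula. The expansion at infinity follows, uniformly in all directions, by turning the ends of $\gamma_+$ away from $-\lambda$ and expanding $(\mu+\lambda)^{-1}$.}

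Define
\[
(\mathcal F\varphi)(x):=\int_{\gamma_+}\varphi(\mu)\rho(\mu)\,\e^{ix\mu}\frac{\d\mu}{2\pi},\qquad
(\mathcal Lu)(\lambda):=\int_0^\infty u(x)\,\e^{i\lambda x}\,\d x .
\]
Since $\gamma_+$ stays at a positive distance from $\R$, the map $\mathcal F$ sends bounded continuous functions on $\gamma_+$ to $L^2$ functions on $\R_+$, and $\mathcal L$ goes the other way. By Fubini's theorem and \eqref{symbol},
\begin{gather*}
(\mathcal{LF}\varphi)(\lambda)=-\int_{\gamma_+}\frac{\varphi(\mu)\rho(\mu)}{\mu+\lambda}\frac{\d\mu}{2i\pi},\\
(\mathcal{FL}u)(y)=\int_0^\infty u(x)a(x+y)\,\d x=:(uH)(y).
\end{gather*}
On $\gamma_+$, then, \eqref{cauchy} reads $\varphi=e_1-\mathcal{LF}\psi$, $\psi=e_2-\mathcal{LF}\varphi$. Its solutions correspond bijectively to the $L^2$ solutions of the Marchenko system
\begin{equation}\label{marchenko}
u=e_1a-vH,\qquad v=e_2a-uH,
\end{equation}
through $(u,v)=(\mathcal F\varphi,\mathcal F\psi)$, with inverse $(\varphi,\psi)=(e_1-\mathcal Lv,\,e_2-\mathcal Lu)$.

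Eliminating $v$ leaves $u(\Id-H^2)=e_1a-e_2\,aH$. By the Fredholm alternative, this has exactly one solution if and only if $\tau\ne0$. Problem \ref{RHP} never has more than one solution, so it is solvable if and only if $\tau\ne0$.

In that case the upper block of the continuous function $u=\mathcal F\varphi$ is $aG=R(0,\cdot)$. The second formula in \eqref{cauchy} gives
\[
\lim_{\lambda\to\infty}\lambda\big(B(\lambda)-e_2\big)=-\int_{\gamma_+}\varphi(\mu)\rho(\mu)\frac{\d\mu}{2i\pi}=i\,u(0).
\]
Taking upper blocks, we find $\beta_1=R(0,0)$.
\QED

\section{The Fredholm determinant and its zeros}\label{sectau}

\begin{prop}\label{logtau}
Wherever $\tau\neq0$,
\begin{equation}\label{dlog}
\D\ln\tau=2\Tr\big[(HR)(0,0)\big],\qquad \D^2\ln\tau=-4\Tr\beta^2 .
\end{equation}
\end{prop}

\noindent{\bf Proof of Prop. \ref{logtau}.}
By \eqref{jacobi} and \eqref{poppe}, $(\ln\tau)'$ is the trace of the finite-rank operator $G(H\star H)=R\star H$. Hence
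\[
(\ln\tau)'=\int_0^\infty\Tr\big[R(x,0)H(0,x)\big]\d x=\Tr\big[(HR)(0,0)\big].
\]
By \eqref{HR}, $(\ln\tau)''=-\Tr\beta^2$.
\QED

For a scalar $t$ we write $t+\vec s:=(t+s_1,\dots,t+s_r)$.

\begin{cor}\label{poles}
The poles of $\beta$ are exactly the zeros of $\tau$.
\end{cor}

\noindent{\bf Proof of Cor. \ref{poles}.}
We know that $\beta$ is holomorphic where $\tau\neq0$. Suppose $\tau(\vec s)=0$. Shifting $\vec s$ by $t$ replaces $a(x)$ by $a(x+2t)$, so the entire function $t\mapsto\tau(t+\vec s)$ tends to $1$ as $t\to+\infty$. Its zero at $t=0$ thus has finite order $n\geq1$. By \eqref{dlog}, $4\Tr\beta^2(t+\vec s)=n/t^2+\mathcal O(1)$, so $\beta(t+\vec s)$ has a pole at $t=0$.
\QED

\section{Application: the pole-free solutions of noncommutative Painlev\'e II}

For $\vec s\in\R^r$ write $\vec s=S+\vec\delta$, where $S:=\frac1r\sum_js_j$. In these coordinates $\D=\partial_S$.

\begin{shaded}
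\begin{theorem}[Bertola--Cafasso]\label{main}
Let $C$ be any complex $r\times r$ matrix. Problem \ref{RHP} is solvable exactly where $\tau\neq0$. The matrix $\beta_1$ in \eqref{defbeta1} is a meromorphic solution of \eqref{PII} whose poles are the zeros of $\tau$, and it has the following properties.
\begin{enumerate}
\item If $|\delta_j|\le m$ for all $j$, then as $S\to+\infty$
\begin{equation}\label{asym}
[\beta_1]_{k\ell}=c_{k\ell}\Ai(s_k+s_\ell)+\mathcal O\big(\e^{-2(2S-2m)^{3/2}}\big).
\end{equation}
\item If the singular values of $C$ lie in $[0,1]$, then $\beta_1$ has no poles on $\R^r$.
\item If $C$ is Hermitian, then $\beta_1$ is Hermitian on $\R^r$, and it has no poles there if and only if the eigenvalues of $C$ lie in $[-1,1]$.
\item If $\vec s\in\R^r$ is not a pole, then
\begin{equation}\label{TWformula}
\det(\Id-H^2)=\exp\Big(-4\int_S^\infty(t-S)\,\Tr\beta_1^2(t+\vec\delta)\,\d t\Big).
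\end{equation}
Should there be poles on $(S,\infty)$, the path passes around them in the complex plane, on either side.
\end{enumerate}
\end{theorem}
\end{shaded}

\begin{remark}
The leading term in \eqref{asym} appears with a plus sign in the introduction of \cite{BC} and with a minus sign in its Thm.~5.3. The sign depends only on the orientation of the contours. Reversing both of them inverts the jump matrix, which amounts to $C\mapsto-C$. Since $R$ is odd in $C$, this turns $\beta_1$ into $-\beta_1$ and affects no other assertion.
\end{remark}

The error term in \cite{BC} is the larger quantity
\begin{equation}\label{weak}
\mathcal O\big(\sqrt S\,\e^{-\frac43(2S-2m)^{3/2}}\big).
\end{equation}
We first show that even this weaker estimate determines the solution, and then compare $\|H\|$ with $\|C\|$.

\begin{prop}\label{unique}
For each fixed $\vec\delta$, at most one solution of \eqref{PII} has the asymptotics \eqref{asym} with the error term \eqref{weak}.
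\end{prop}

\noindent{\bf Proof of Prop. \ref{unique}.}
Put $\sigma=2S$, so that the prime is $\d/\d\sigma$. The difference $w$ of two such solutions is $\mathcal O(\e^{-\frac54\sigma^{3/2}})$. Both solutions are bounded for large $\sigma$, so subtracting their equations gives, for large $\sigma$,
\[
|w''|\le(\sigma+\mathrm{const})\,|w|\le\kappa^2|w|,\qquad \kappa:=\tfrac32\sqrt\sigma .
\]
Taylor's formula on $[\sigma,\sigma+1]$ then yields $w'=\mathcal O(\sigma\e^{-\frac54\sigma^{3/2}})$. Since $\kappa$ is increasing, the function $E:=\kappa^2|w|^2+|w'|^2$ satisfies
\[
E'\ge-4\kappa^2|w|\,|w'|\ge-2\kappa E .
\]
Thus $\e^{2\sigma^{3/2}}E$ is nonnegative and nondecreasing, and it tends to $0$. So $w=0$ for large $\sigma$, and the two solutions agree by analytic continuation.
\QED

\begin{lemma}\label{norm}
Let $C\ne0$ and $\vec s\in\R^r$. Then $\|H\|<\|C\|$. Moreover $\|H\|\to\|C\|$ as $S\to-\infty$ with $\vec\delta$ fixed.
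\end{lemma}

\noindent{\bf Proof of Lemma \ref{norm}.}
The operator $\mathcal A$ with kernel $\Ai(x+y)$ on $L^2(\R)$ is unitary, being a reflection followed by the Fourier multiplier $\e^{i\xi^3/3}$. Hence $T:=C\otimes\mathcal A$ has norm $\|C\|$ on $L^2(\R,\C^r)$. Let $P$ be the projection $\mathrm{diag}(\chi_{[s_j,\infty)})$. Translating the $j$-th component by $s_j$ identifies $H$ with $PTP$ on the range of $P$, so $\|H\|\le\|C\|$. As $S\to-\infty$ we have $PTP\to T$ strongly. Thus $\liminf\|H\|\ge\|C\|$, which proves the limit.

Suppose $\|H\|=\|C\|$. A compact operator attains its norm, so there is a unit vector $f=Pf$ with $\|PTf\|=\|C\|\ge\|Tf\|$. Then $Tf=PTf$, and so $Tf$ vanishes on a left half-line. But $f$ is supported on a right half-line, where $\Ai$ decays rapidly, so
\[
(Tf)(x)=C\int_\R\Ai(x+y)f(y)\,\d y
\]
is an entire function of $x$. Hence $Tf=0$, which contradicts $\|PTf\|=\|C\|>0$.
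\QED

\noindent{\bf Proof of Thm. \ref{main}.}
Prop.~\ref{dictionary} gives the solvability criterion and the equality $\beta_1=\beta$. The equation is Thm.~\ref{key}, and the location of the poles is Cor.~\ref{poles}. It remains to prove the four numbered properties for $\beta$. They are trivial for $C=0$, so let $C\neq0$.

\medskip
\noindent{\bf Behaviour at $+\infty$.}
Let $2S-2m\ge1$ and $\varepsilon:=\e^{-\frac23(2S-2m)^{3/2}}$. For $z\ge1$ one has $0<\Ai(z)\le\e^{-\frac23z^{3/2}}$ \cite[\S9.7(iii)]{DLMF}, and $\frac23z^{3/2}$ has derivative at least $1$. Therefore
\[
|a(x)|\le|C|\,\varepsilon\,\e^{-x},\qquad x\ge0 .
\]
The $L^2$ norm of $a$ and the Hilbert--Schmidt norm of $H$ are thus $\mathcal O(\varepsilon)$. For large $S$ it follows that $\|G\|=\mathcal O(1)$ and $\|R\|=\mathcal O(\varepsilon)$. Now \eqref{kerR} gives $\beta=a(0)+\mathcal O(\varepsilon^3)$, which is \eqref{asym}. The same bounds and \eqref{dlog} give
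\begin{equation}\label{boundary}
\tau\to1,\qquad \D\ln\tau=2\Tr\big[(HGH)(0,0)\big]=\mathcal O(\varepsilon^2).
\end{equation}

\medskip
\noindent{\bf Absence of poles.}
If $\|C\|\le1$, then $\|H\|<1$ on $\R^r$ by Lemma \ref{norm}. So $\Id-H^2$ is invertible and $\tau\neq0$.

\medskip
\noindent{\bf The Hermitian case.}
If $C=C^\dagger$ and $\vec s$ is real, then $a(x)$ is Hermitian, so $H$ and $R$ are self-adjoint. Thus $R(x,y)^\dagger=R(y,x)$, and in particular $\beta^\dagger=\beta$. If the eigenvalues of $C$ lie in $[-1,1]$, then $\|C\|\le1$ and there are no real poles.

Otherwise $\|C\|>1$. For fixed $\vec\delta$, the norm $\|H\|$ is continuous in $S$. It tends to $0$ at $+\infty$, and to $\|C\|$ at $-\infty$ by Lemma \ref{norm}, so it equals $1$ for some $S$. There the compact self-adjoint operator $H$ has the eigenvalue $1$ or $-1$. Hence $\tau=0$, and $\beta$ has a pole by Cor.~\ref{poles}. Note that this produces a pole on every line $\vec\delta=\mathrm{const}$.

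\medskip
\noindent{\bf The determinant.}
By \eqref{boundary}, the entire function $\tau(t+\vec\delta)$ has finitely many zeros on $[S,\infty)$. Continue $g(t):=\ln\tau(t+\vec\delta)$ along the path of integration, starting from $g(+\infty)=0$. Integrating by parts, with no contribution from infinity because of \eqref{boundary}, we obtain
\[
g(S)=\int_S^\infty(t-S)\,\frac{\d^2g}{\d t^2}\,\d t .
\]
Substituting \eqref{dlog} and exponentiating gives \eqref{TWformula}.
\QED

\end{document}
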